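\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Dist}{\operatorname{Dist}}
\numberwithin{equation}{section}

\begin{document}

\title[Rotations and sharp Schr\"odinger estimates]{Rotations, Orthogonal Polynomials and Sharp Estimates for the Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

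\begin{abstract}
We give a short proof of Gon\c{c}alves's theorem on the operator that represents Strichartz norms with even exponents in the Hermite basis. After one rotation of coordinates the operator is a direct sum of matrices of rank at most one, and its whole spectrum is read from the values of the Hermite polynomials at the origin. We also give short proofs of the companion theorems on Laguerre expansions and on the weight $|x|^{-2}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $2\le p,q<\infty$ and $\frac dp+\frac2q=\frac d2$. Solutions of the free Schr\"odinger equation in $\R^d$ obey the Strichartz estimate
\begin{equation}\label{St}
\|e^{it\Delta}f\|_{L^q_tL^p_x(\R\times\R^d)}\le C\|f\|_{L^2(\R^d)}.
\end{equation}
Gaussian data give equality for the constant
\[
C(p,d)=\big(p^{-1/(2p)}\,2^{1/p-1/4}\big)^d,
\]
and one asks when \eqref{St} holds with this constant. It does for $(p,q,d)=(4,4,2)$ and $(6,6,1)$, by work of Ozawa and Tsutsumi \cite{OT}, Foschi \cite{Fo}, and Hundertmark and Zharnitsky \cite{HZ}. It also does for $(4,8,1)$, by Carneiro \cite{Ca} and Bennett, Bez, Carbery and Hundertmark \cite{BBCH}. Gon\c{c}alves, Negro and Oliveira e Silva \cite{GNO} recently found mixed exponents for which it does not.

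Gon\c{c}alves \cite{Gon} explained the three even cases through Hermite expansions. When $p=2k$ and $q=2k\ell$, the $q$-th power of the left side of \eqref{St} becomes the quadratic form of an operator $\PP$ with finite-dimensional blocks $\PP_S$. The central result, \cite[Theorem 3]{Gon}, says that $\PP$ is a projection exactly when $(k-1)\ell d=2$, and gives the norm of every block when $(k-1)\ell d>2$. Its proof represents all powers of $\PP_S$ by iterated kernels and expands the kernels with Mehler's formula. It then bounds the powers from above and from below and applies a spectral radius lemma. For a related operator, Gon\c{c}alves and Zagier \cite[Section 3]{GZ} avoid the iteration by passing from $A^*A$ to $AA^*$, but still have to compute the kernel of $AA^*$.

The purpose of this note is to prove that theorem with no kernels, no iteration and no estimates. We obtain: $(i)$ all eigenvalues of $\PP_S$ with their multiplicities, for every $k,\ell,d$ (Theorem \ref{main}); $(ii)$ a factorization of the Laguerre matrices of \cite{Gon} that displays all their stated properties, including the positivity that is quoted there from \cite{AIK,GK} (Theorem \ref{Q-thm}); $(iii)$ the sharpened weighted inequality of \cite{Gon}, by one integration by parts (Theorem \ref{weight-thm}). Parts $(ii)$ and $(iii)$ play no role in $(i)$, and no result of \cite{Gon} is assumed.

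Taking a tensor power and separating the diagonal from its orthogonal complement is the idea of \cite{HZ} and \cite{Ca}, where it is carried out on the Fourier side with delta measures. Physicists know it as the separation of the centre of mass of trapped particles; see for instance \cite{BERW}. Our contribution is to apply it directly to the blocks $\PP_S$, where it leaves only linear algebra.

\section{Main Results}

Let $\ga_n$ be the standard Gaussian probability measure on $\R^n$. The Hermite polynomials $H_m$, $m\in\Z_+^n$, are defined by
\begin{equation}\label{gen}
e^{z\cdot x-z\cdot z/2}=\sum_{m}H_m(x)\frac{z^m}{m!},
\end{equation}
and the polynomials $h_m=H_m/\sqrt{m!}$ form an orthonormal basis of $L^2(\ga_n)$; see \cite[Chapter 5]{Sz}. Let $\W_r(\R^n)$ be the span of the $H_m$ with $|m|=m_1+\dots+m_n=r$. Everything below rests on the following observation.
\begin{quote}
$\W_r(\R^n)$ consists of the polynomials of degree at most $r$ that are orthogonal in $L^2(\ga_n)$ to all polynomials of degree less than $r$. It is therefore the same space in every system of orthonormal coordinates.
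\end{quote}

\subsection{The Hermite Polynomial Approach}
Write $g\in L^2(\ga_d)$ as $\sum_r g_r$ with $g_r\in\W_r(\R^d)$. For $|\omega|=1$ and $t\in\R$ put
\[
T_\omega g=\sum_{r\ge0}\omega^rg_r,\qquad
\HH^tg(x)=(T_{e^{2\pi it}}g)\big(\sqrt{2/p}\,x\big).
\]
We associate $g$ with the initial datum
\begin{equation}\label{fg}
f(x)=g(\sqrt{4\pi}\,x)\,e^{-\pi|x|^2}.
\end{equation}
Every $f\in L^2(\R^d)$ arises in this way. Let $I=(-1/2,1/2)$. The link with \eqref{St} is the following form of the lens transform.

\begin{theorem}[{\cite[Theorem 1]{Gon}}]\label{lens-thm}
Let $2\le p,q<\infty$ and $\frac dp+\frac2q=\frac d2$. If $f$ and $g$ are related by \eqref{fg}, then
\begin{equation}\label{lens-id}
\begin{split}
\|f\|_{L^2(\R^d)}&=2^{-d/4}\|g\|_{L^2(\ga_d)},\\
\|e^{it\Delta}f\|_{L^q_tL^p_x}&=2^{-d/4}C(p,d)\Big(\int_I\|\HH^tg\|_{L^p(\ga_d)}^q\dd t\Big)^{1/q}.
\end{split}
\end{equation}
The right sides do not change if $g$ is replaced by $T_{-i}g$.
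\end{theorem}

Now fix integers $k\ge2$ and $\ell,d\ge1$, and let $p=2k$. Let $\M$ be the set of $\ell\times k$ arrays $M=[m^{uv}]$ with entries in $\Z_+^d$, and put $|M|=\sum|m^{uv}|$ and $M!=\prod m^{uv}!$. Let $\F$ be the Hilbert space of functions $\p:\M\to\C$ with inner product $\langle\p,\psi\rangle_\F=\sum_M\p(M)\overline{\psi(M)}M!$. The operator in question is
\[
\PP\p(M)=\frac1{M!}\sum_{|N|=|M|}P(M,N)\,\p(N),
\]
where, for $M=[m^{uv}]$ and $N=[n^{uv}]$,
\[
P(M,N)=\int_{(\R^d)^\ell}\prod_{u=1}^\ell\prod_{v=1}^k
H_{m^{uv}}\Big(\frac{x^u}{\sqrt k}\Big)H_{n^{uv}}\Big(\frac{x^u}{\sqrt k}\Big)\dd\ga_{\ell d}(x^1,\dots,x^\ell).
\]
Let $\F_S$ be the subspace of functions supported on $\{|M|=S\}$, let $\p_S$ be the component of $\p$ in $\F_S$, and let $\PP_S$ be the restriction of $\PP$ to $\F_S$. Each $\PP_S$ is symmetric and, as we shall see, positive semi-definite. Since $\PP$ may be unbounded, $\langle\p,\PP\p\rangle_\F$ stands for $\sum_S\langle\p_S,\PP_S\p_S\rangle_\F\in[0,\infty]$. Finally, set
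\[
\mu=\frac{(k-1)\ell d}2,\qquad c_0=1,\qquad c_s=\frac{\mu(\mu+1)\cdots(\mu+s-1)}{s!}\quad(s\ge1).
\]

\begin{theorem}[Main theorem]\label{main}
With this notation the following statements hold.
\begin{enumerate}
\item[(a)] The non-zero eigenvalues of $\PP_S$ are the numbers $c_s$, $0\le s\le S/2$. The index $s$ contributes multiplicity $\binom{S-2s+\ell d-1}{\ell d-1}$.
\item[(b)] If $\mu=1$, then every $\PP_S$ is an orthogonal projection, and so is $\PP$ on all of $\F$. If $\mu\ne1$, then $\PP_S^2\neq\PP_S$ for every $S\ge2$. If $\mu>1$, then
\[
\|\PP_S\|_{\F_S\to\F_S}=c_{\lfloor S/2\rfloor}\sim\frac{S^{\mu-1}}{2^{\mu-1}\Gamma(\mu)}\qquad(S\to\infty),
\]
so $\PP$ is unbounded.
\item[(c)] If $g=\sum_m\alpha(m)H_m\in L^2(\ga_d)$ and $\p(M)=\prod_{u,v}\alpha(m^{uv})$, then
\[
\int_I\Big(\int_{\R^d}|\HH^tg|^{2k}\dd\ga_d\Big)^\ell\dd t=\langle\p,\PP\p\rangle_\F,
\qquad
\Big(\int_{\R^d}|g|^2\dd\ga_d\Big)^{k\ell}=\|\p\|_\F^2.
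\]
\end{enumerate}
\end{theorem}

\noindent{\bf Remark.} Parts (b) and (c) are \cite[Theorem 3]{Gon}. By (a), the blocks $\PP_0$ and $\PP_1$ are projections for every $\mu$, so the equivalence of $\PP_S^2=\PP_S$ and $\mu=1$ stated there must be read for $S\ge2$. Part (a) also covers the remaining case $\mu=1/2$, in which $\|\PP\|=1$.

\begin{corollary}\label{cor}
For $(p,q,d)=(6,6,1)$, $(4,8,1)$ and $(4,4,2)$, estimate \eqref{St} holds with $C=C(p,d)$, and so Gaussians are maximizers.
\end{corollary}

\subsection{The Laguerre Polynomial Approach}
Let $\nu=d/2-1$, and let $L_n^{(\nu)}$ be the Laguerre polynomials, which are orthogonal for the probability measure $\mathrm{d}\lambda=x^\nu e^{-x}\dd x/\Gamma(\nu+1)$ on $(0,\infty)$. Every radial $f\in L^2(\R^d)$ can be written as
\begin{equation}\label{fG}
f(x)=G(2\pi|x|^2)e^{-\pi|x|^2},\qquad G=\sum_{n\ge0}\alpha(n)L_n^{(\nu)}\in L^2(\lambda).
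\end{equation}
Define $\LL^tG(x)=\sum_n\alpha(n)e^{2\pi int}L_n^{(\nu)}(2x/p)$.

\begin{theorem}[{\cite[Theorem 5]{Gon}}]\label{lag-thm}
For $f$ as in \eqref{fG}, the identities \eqref{lens-id} hold with $G,\LL^t,\lambda$ in place of $g,\HH^t,\ga_d$.
\end{theorem}

When $d=2$ we write $L_n=L_n^{(0)}$ and consider the matrices $\Q_S$ with entries
\[
\Q_S(a,c)=\int_0^\infty (L_aL_{S-a}L_cL_{S-c})(x/2)\,e^{-x}\dd x,\qquad 0\le a,c\le S.
\]
Let $\Q$ be the operator on $\ell^2(\Z_+^2)$ that acts by $\Q_S$ on each vector $(\p(a,S-a))_{a=0}^S$.

\begin{theorem}[{\cite[Theorem 6 and Corollary 7]{Gon}}]\label{Q-thm}
Each $\Q_S$ is positive semi-definite and doubly stochastic, and has strictly positive entries. Moreover $\|\Q\|=1$, and $\langle\p,\Q\p\rangle=\|\p\|^2$ if and only if $\p(a,b)$ depends only on $a+b$. If $f\in L^2(\R^2)$ is as in \eqref{fG} and $\p(a,b)=\alpha(a)\alpha(b)$, then
\begin{equation}\label{Q-id}
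\|e^{it\Delta}f\|_{L^4(\R^3)}^4=\tfrac1{16}\langle\p,\Q\p\rangle\le\tfrac1{16}\|\p\|^2=\tfrac14\|f\|_{L^2(\R^2)}^4,
\end{equation}
with equality exactly when $f(x)=Ae^{-B|x|^2}$, where $A,B\in\C$ and $\re B>0$.
\end{theorem}

\noindent{\bf Remark.} The proof goes through the linearization formula \eqref{lin}, which we do not claim as new. The non-negativity of its coefficients goes back to Koornwinder \cite{Ko}, and the resulting expression for $\Q_S$ is that of Gillis and Kleeman \cite{GK}. Our derivation is of the kind used in quantum optics for a balanced beam splitter.

\subsection{Spherical Harmonics}
Let $d\ge3$. We write $f^{(n)}$ for the component of $f$ whose restrictions to spheres centred at the origin are spherical harmonics of degree $n$. Thus $f^{(0)}$ is the radial part of $f$. For $\psi\in L^2(\Sp^{d-1})$ let
\[
R\psi(\xi)=\int_{\Sp^{d-1}}\frac{\psi(\zeta)}{|\xi-\zeta|^{d-2}}\dd\zeta.
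\]

\begin{theorem}[{\cite[Theorems 8 and 9]{Gon}}]\label{weight-thm}
For every $f\in L^2(\R^d)$,
\begin{equation}\label{weight}
\begin{split}
\int_\R\int_{\R^d}\frac{|e^{it\Delta}f(x)|^2}{|x|^2}\dd x\dd t
&=\sum_{n\ge0}\frac{\pi\|f^{(n)}\|_{2}^2}{2n+d-2}\\
&\le\frac\pi{d-2}\Big(\|f\|_2^2-\frac2d\Dist(f,\mathrm{Radial})^2\Big).
\end{split}
\end{equation}
In particular, the left side equals $\frac{\pi}{d-2}\|f\|_2^2$ exactly when $f$ is radial. The operator $R$ is bounded and satisfies
\[
\langle\psi,R\psi\rangle\le|\Sp^{d-1}|\Big(\|\psi\|^2-\frac2d\Dist(\psi,\mathrm{Const})^2\Big).
\]
With $\widehat f(y)=\int f(x)e^{-2\pi ix\cdot y}\dd x$, the left side of \eqref{weight} also equals
\[
\frac{\pi}{(d-2)|\Sp^{d-1}|}\int_0^\infty\big\langle\widehat f(r\,\cdot),R[\widehat f(r\,\cdot)]\big\rangle\,r^{d-1}\dd r.
\]
\end{theorem}

\noindent{\bf Remark.} The constant $\pi/(d-2)$ is due to Simon \cite{Si}. The arguments in \cite{BS,Gon} use the Funk--Hecke formula and Gegenbauer integrals. Our proof passes instead through the harmonic oscillator, whose smoothing estimates are studied in \cite{Ch,Su}.

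\section{Proofs for the Main Results}

\subsection{The Hermite Polynomials Part}
We begin with the main theorem, whose proof is independent of the rest of the paper.

\begin{proof}[\bf Proof of Theorem \ref{main}]
{\it Step 1: $\PP_S$ describes restriction to a subspace.}
Regard the points of $\R^{k\ell d}$ as $\ell\times k$ arrays $[x^{uv}]$ with entries in $\R^d$. Then $\M$ indexes the Hermite polynomials $H_M=\prod_{u,v}H_{m^{uv}}(x^{uv})$ on this space, and
\[
\p\longmapsto F=\sum_{|M|=S}\p(M)H_M
\]
is a unitary map from $\F_S$ onto $\W_S(\R^{k\ell d})$. Define a linear isometry $J:\R^{\ell d}\to\R^{k\ell d}$ by $(Jx)^{uv}=x^u/\sqrt k$. By definition, $P(M,N)=\int H_M(Jx)H_N(Jx)\dd\ga_{\ell d}(x)$. Hence
\begin{equation}\label{restr}
\langle\p,\PP_S\p\rangle_\F=\int_{\R^{\ell d}}|F(Jx)|^2\dd\ga_{\ell d}(x).
\end{equation}

\noindent{\it Step 2: Rotation.}
The range of $J$ has codimension $2\mu$. Choose orthonormal coordinates $(x,y)\in\R^{\ell d}\times\R^{2\mu}$ on $\R^{k\ell d}$ in which $Jx=(x,0)$. Since $\W_S$ does not depend on the coordinates, we can expand
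\[
F=\sum_{|a|+|b|=S}\beta_{a,b}\,h_a(x)h_b(y),\qquad a\in\Z_+^{\ell d},\quad b\in\Z_+^{2\mu},
\]
and the map $\p\mapsto\beta$ is unitary. Setting $y=0$, we find from \eqref{restr} that
\[
\langle\p,\PP_S\p\rangle_\F=\sum_{|a|\le S}\Big|\sum_{|b|=S-|a|}\beta_{a,b}\,h_b(0)\Big|^2.
\]
Thus $\PP_S$ is the orthogonal direct sum, over $|a|\le S$, of the matrices $V_rV_r^{\mathsf T}$, where $r=S-|a|$ and $V_r$ is the column vector $(h_b(0))_{|b|=r}$. Such a matrix has the single non-zero eigenvalue $|V_r|^2$, unless $V_r=0$.

In one variable, \eqref{gen} gives $h_{2s}(0)^2=4^{-s}\binom{2s}s$ and $h_{2s+1}(0)=0$. Multiplying over the $2\mu$ coordinates of $y$, we get
\[
\sum_{r\ge0}|V_r|^2w^r=\Big(\sum_{s\ge0}\binom{2s}{s}\frac{w^{2s}}{4^s}\Big)^{2\mu}=(1-w^2)^{-\mu}=\sum_{s\ge0}c_sw^{2s}.
\]
So each $a$ with $|a|=S-2s$ contributes the eigenvalue $c_s$ once, and all other eigenvalues vanish. This is (a).

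Part (b) follows at once. If $\mu=1$, every $c_s$ equals $1$. If $\mu\neq1$ and $S\ge2$, then $c_1=\mu$ is an eigenvalue different from $0$ and $1$. If $\mu>1$, the sequence $c_s=\Gamma(s+\mu)/(\Gamma(\mu)s!)$ increases and is asymptotic to $s^{\mu-1}/\Gamma(\mu)$.

\smallskip
\noindent{\it Step 3: Parseval's identity.}
The second identity in (c) is the $k\ell$-th power of $\|g\|_{L^2(\ga_d)}^2=\sum_m|\alpha(m)|^2m!$. For the first, let $F_S=\sum_{|M|=S}\p(M)H_M$. Multiplying out gives
\[
E_x(w):=\prod_{u=1}^\ell\Big(\sum_{r\ge0}g_r\big(x^u/\sqrt k\big)w^r\Big)^k=\sum_{S\ge0}F_S(Jx)\,w^S.
\]
Evaluate at $w=e^{2\pi it}$ and apply Parseval's identity:
\begin{equation}\label{pars}
\int_I\prod_{u=1}^\ell|\HH^tg(x^u)|^{2k}\dd t=\sum_{S\ge0}|F_S(Jx)|^2.
\end{equation}
Integrating against $\ga_{\ell d}$ and using \eqref{restr} yields (c).

For polynomial $g$ all these sums are finite. For general $g$, identity \eqref{pars} holds in $[0,\infty]$ for almost every $x$, which suffices by Tonelli's theorem. Indeed, $\sum_r|g_r|^2<\infty$ almost everywhere, so $E_x$ is a product of $k\ell$ functions in the Hardy space $H^2$ of the disc and lies in $H^{2/(k\ell)}$. By Smirnov's theorem \cite[Theorem 2.11]{Du}, a function in $H^\delta$, $\delta>0$, with boundary values in $L^2$ belongs to $H^2$. Hence $E_x\in H^2$ as soon as either side of \eqref{pars} is finite.
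\end{proof}

The next lemma is the classical lens transform; compare \cite{Tao} and \cite[Lemma 11]{Gon}. The half-period symmetry used after it also appears in \cite{Gon,GNO}.

\begin{lemma}\label{lens}
Write $\sigma=1+4\pi it=\rho e^{i\theta}$ with $\rho>0$ and $|\theta|<\pi/2$. If $f$ and $g$ are related by \eqref{fg}, then
\[
e^{it\Delta}f(x)=\sigma^{-d/2}e^{-\pi|x|^2/\sigma}\,(T_{e^{-i\theta}}g)\big(\sqrt{4\pi}\,x/\rho\big).
\]
\end{lemma}

\begin{proof}
Since $\re(1/\sigma)=\rho^{-2}$, both sides are bounded operators from $L^2(\ga_d)$ to $L^2(\R^d)$. It is therefore enough to treat the functions $g(y)=e^{z\cdot y-|z|^2/2}$, $z\in\R^d$, whose span is dense. For these, $f(x)=e^{|z|^2/2}e^{-\pi|x-z/\sqrt\pi|^2}$ is a translated Gaussian, so
\begin{align*}
e^{it\Delta}f(x)&=\sigma^{-d/2}e^{|z|^2/2}e^{-\pi|x-z/\sqrt\pi|^2/\sigma}\\
&=\sigma^{-d/2}e^{-\pi|x|^2/\sigma}\exp\Big(\frac{\sqrt{4\pi}\,z\cdot x}{\sigma}-\frac{\bar\sigma}{\sigma}\frac{|z|^2}2\Big),
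\end{align*}
where we used $2-\sigma=\bar\sigma$. By \eqref{gen}, $T_\omega g(y)=e^{\omega z\cdot y-\omega^2|z|^2/2}$. Take $\omega=e^{-i\theta}$ and $y=\sqrt{4\pi}\,x/\rho$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{lens-thm}]
The first identity is the substitution $y=\sqrt{4\pi}\,x$. For the second, put $s=-\theta/(2\pi)$, so that $|\mathrm{d}s|=2\rho^{-2}\dd t$. Lemma \ref{lens}, the substitution $y=\sqrt{2\pi p}\,x/\rho$ and the relation $q(d/p-d/2)=-2$ give
\[
\|e^{it\Delta}f\|_{L^p(\R^d)}^q=p^{-dq/(2p)}\rho^{-2}\|\HH^sg\|_{L^p(\ga_d)}^q.
\]
Since $g_r$ has the parity of $r$, we have $\HH^{s+1/2}g(y)=\HH^sg(-y)$, and the last norm has period $1/2$ in $s$. Consequently
\[
\|e^{it\Delta}f\|^q_{L^q_tL^p_x}=\frac{p^{-dq/(2p)}}2\int_{-1/4}^{1/4}\|\HH^sg\|_{L^p(\ga_d)}^q\dd s
=\frac{p^{-dq/(2p)}}4\int_I\|\HH^sg\|_{L^p(\ga_d)}^q\dd s.
\]
The last constant equals $(2^{-d/4}C(p,d))^q$. Finally, $T_{-i}$ is unitary and $\HH^sT_{-i}=\HH^{s-1/4}$, so inserting $T_{-i}$ only translates a periodic integrand.
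\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
The three cases correspond to $(k,\ell,d)=(3,1,1)$, $(2,2,1)$ and $(2,1,2)$, all with $\mu=1$. By Theorem \ref{main}, $\int_I\|\HH^tg\|_{L^p(\ga_d)}^q\dd t\le\|g\|_{L^2(\ga_d)}^q$, with equality for $g=1$. Now apply Theorem \ref{lens-thm}.
\end{proof}

\subsection{The Laguerre Polynomials Part}

\begin{proof}[\bf Proof of Theorem \ref{lag-thm}]
The map $y\mapsto|y|^2/2$ carries $\ga_d$ to $\lambda$, and the radial part of a polynomial of degree less than $2n$ is a polynomial in $|y|^2$ of degree less than $n$. Hence $L_n^{(\nu)}(|y|^2/2)\in\W_{2n}(\R^d)$. It follows that $g(y)=G(|y|^2/2)$ satisfies $\HH^tg(y)=\LL^{2t}G(|y|^2/2)$. Since $\LL^t$ has period $1$, the claim is a case of Theorem \ref{lens-thm}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Q-thm}]
{\it Step 1.} Let $\kappa$ be the measure on $\C$ with density $\pi^{-1}e^{-|\xi|^2}$. The monomials $e_a(\xi)=\xi^a/\sqrt{a!}$ are orthonormal in $L^2(\kappa)$. Recall that
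\begin{equation}\label{lag-gen}
\sum_{a\ge0}L_a(x)w^a=(1-w)^{-1}e^{-xw/(1-w)},\qquad |w|<1.
\end{equation}
For real $\tau$ we have
\begin{equation}\label{char}
\int_\C|e_a(\xi)|^2e^{2i\tau\re\xi}\dd\kappa(\xi)=e^{-\tau^2}L_a(\tau^2),
\end{equation}
because both sides have the generating function $(1-w)^{-1}e^{-\tau^2/(1-w)}$.

The rotation $\xi'=(\xi+\eta)/\sqrt2$, $\eta'=(\xi-\eta)/\sqrt2$ preserves $\kappa\otimes\kappa$ and the space of homogeneous polynomials of degree $S$. So there is a real orthogonal matrix $U$ with
\[
e_a(\xi)e_{S-a}(\eta)=\sum_{m=0}^SU_{am}\,e_m(\xi')e_{S-m}(\eta'),\qquad 0\le a\le S.
\]
Setting $\xi=\eta$ shows that $U_{aS}^2=2^{-S}\binom Sa>0$. Now integrate the squared modulus of both sides against $e^{2i\tau\re\xi'}\dd(\kappa\otimes\kappa)$. On the right, integration in $\eta'$ removes the cross terms. By \eqref{char}, with $x=\tau^2$,
\begin{equation}\label{lin}
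L_a(x/2)L_{S-a}(x/2)=\sum_{m=0}^SU_{am}^2L_m(x).
\end{equation}
The $L_m$ are orthonormal for $e^{-x}\dd x$, so $\Q_S=DD^{\mathsf T}$ with $D=[U_{am}^2]$. The matrix $D$ is doubly stochastic and its last column is positive. Hence $\Q_S$ is positive semi-definite and doubly stochastic, with positive entries. The claims about $\Q$ follow from the identity
\[
|z|^2-\langle z,\Q_Sz\rangle=\frac12\sum_{a,c}\Q_S(a,c)|z_a-z_c|^2,\qquad z\in\C^{S+1}.
\]

\noindent{\it Step 2.} Take $(k,\ell,d)=(2,1,2)$ and $g(y)=G(|y|^2/2)$ in \eqref{pars}. The terms of odd index vanish, and
\[
F_{2S}(Jx)=\sum_{a+b=S}\p(a,b)L_a(|x|^2/4)L_b(|x|^2/4).
\]
Integrating \eqref{pars} against $\ga_2$ and using Theorem \ref{lens-thm} gives the two identities in \eqref{Q-id}.

We finish as in \cite{Gon}. Equality holds when $\alpha(a)\alpha(b)$ depends only on $a+b$, and only then. For $f\ne0$, the relation $\alpha(n)^2=\alpha(0)\alpha(2n)$ forces $\alpha(0)\neq0$. The relation $\alpha(n+1)\alpha(0)=\alpha(n)\alpha(1)$ then gives $\alpha(n)=\alpha(0)w^n$, with $|w|<1$ by square summability. By \eqref{lag-gen}, such sequences correspond exactly to the multiples of $e^{-B|x|^2}$ with $B=\pi\frac{1+w}{1-w}$, and $B$ ranges over the right half-plane.
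\end{proof}

\subsection{The Spherical Harmonics Part}
We use two standard facts \cite[Chapter IV]{SW}. First, a polynomial of degree $r$ is a sum of terms $|y|^{2m}Y(y)$ with $Y$ harmonic and homogeneous of degree at most $r-2m$. Second, the projections $f\mapsto f^{(n)}$ are mutually orthogonal for every radial weight and commute with the Fourier transform.

\begin{proof}[\bf Proof of Theorem \ref{weight-thm}]
{\it Step 1.} Apply Lemma \ref{lens} and substitute $y=\sqrt{4\pi}\,x/\rho$ and $\mathrm{d}\theta=4\pi\rho^{-2}\dd t$. The left side of \eqref{weight} becomes
\begin{equation}\label{w-pars}
2^{-d/2}\int_{-\pi/2}^{\pi/2}\int_{\R^d}\frac{|T_{e^{-i\theta}}g|^2}{|y|^2}\dd\ga_d\dd\theta
=2^{-d/2}\pi\sum_{r,n\ge0}\int_{\R^d}\frac{|g_r^{(n)}|^2}{|y|^2}\dd\ga_d.
\end{equation}
Here we used that the inner integral has period $\pi$, and then Parseval's identity on $(-\pi,\pi)$.

The projection $g\mapsto g^{(n)}$ is self-adjoint in $L^2(\ga_d)$ and does not raise the degree of a polynomial, so it preserves $\W_r$. Thus $K=g_r^{(n)}$ lies in $\W_r$ and is a sum of terms $|y|^{2m}Y(y)$ with $Y$ homogeneous of degree $n$. By Euler's identity, $y\cdot\nabla K=nK+|y|^2K_1$, where $K_1$ is a polynomial of degree less than $r$ and hence orthogonal to $K$. Apply the divergence theorem to the field $|K|^2e^{-|y|^2/2}\,y/|y|^2$. There is no boundary term at the origin because $d\ge3$, and we obtain
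\[
\int|K|^2\dd\ga_d=\int\frac{(d-2)|K|^2+2\re(\overline K\,y\cdot\nabla K)}{|y|^2}\dd\ga_d
=(2n+d-2)\int\frac{|K|^2}{|y|^2}\dd\ga_d.
\]
Since $2^{-d/2}\sum_r\|g_r^{(n)}\|_{L^2(\ga_d)}^2=\|f^{(n)}\|_2^2$, inserting this in \eqref{w-pars} gives the identity in \eqref{weight}. The inequality follows from $\frac{d-2}{2n+d-2}\le1-\frac2d$ for $n\ge1$.

\smallskip
\noindent{\it Step 2.} The operator $R$ is bounded by Schur's test, and its eigenvalues come from the classical jump relation. Let $Y$ be a harmonic polynomial, homogeneous of degree $n$. Let $\phi$ equal $Y$ in the unit ball and $|x|^{2-d-2n}Y(x)$ outside it. Then $\phi$ is continuous, harmonic off the sphere and zero at infinity, and its radial derivative jumps by $-(2n+d-2)Y$ across the sphere. So $\phi$ is the Newtonian potential of the surface density $(2n+d-2)Y$. The fundamental solution of $-\Delta$ is $|x|^{2-d}/((d-2)|\Sp^{d-1}|)$, so restricting to the sphere gives
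\[
RY=\frac{d-2}{2n+d-2}\,|\Sp^{d-1}|\,Y.
\]
The bound for $\langle\psi,R\psi\rangle$ follows as in Step 1. The last formula of the theorem follows from the identity in \eqref{weight}, because $\|(\widehat f\,)^{(n)}\|_2=\|f^{(n)}\|_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIK} R. Askey, M. E. H. Ismail and T. Koornwinder, Weighted permutation problems and Laguerre polynomials, J. Combin. Theory Ser. A 25 (1978), 277--287.

\bibitem{BBCH} J. Bennett, N. Bez, A. Carbery and D. Hundertmark, Heat-flow monotonicity of Strichartz norms, Anal. PDE 2 (2009), 147--158.

\bibitem{BS} N. Bez and M. Sugimoto, Optimal constants and extremisers for some smoothing estimates, J. Anal. Math. 131 (2017), 159--187.

\bibitem{BERW} T. Busch, B.-G. Englert, K. Rz\c{a}\.{z}ewski and M. Wilkens, Two cold atoms in a harmonic trap, Found. Phys. 28 (1998), 549--559.

\bibitem{Ca} E. Carneiro, A sharp inequality for the Strichartz norm, Int. Math. Res. Not. (2009), 3127--3145.

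\bibitem{Ch} X. Chen, Classical proofs of Kato type smoothing estimates for the Schr\"odinger equation with quadratic potential in $\R^{n+1}$ with application, Differential Integral Equations 24 (2011); arXiv:1003.4330.

\bibitem{Du} P. L. Duren, Theory of $H^p$ Spaces, Academic Press, 1970.

\bibitem{Fo} D. Foschi, Maximizers for the Strichartz inequality, J. Eur. Math. Soc. 9 (2007), 739--774.

\bibitem{GK} J. Gillis and J. Kleeman, A combinatorial proof of a positivity result, Math. Proc. Cambridge Philos. Soc. 86 (1979), 13--19.

\bibitem{Gon} F. Gon\c{c}alves, Orthogonal polynomials and sharp estimates for the Schr\"odinger equation, Int. Math. Res. Not. (2019), 2356--2383. Statement numbers refer to arXiv:1702.08510.

\bibitem{GNO} F. Gon\c{c}alves, G. Negro and D. Oliveira e Silva, Gaussians do not always maximize mixed-norm Strichartz inequalities for the Schr\"odinger equation, arXiv:2609.11644.

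\bibitem{GZ} F. Gon\c{c}alves and D. Zagier, Strichartz estimates with broken symmetries, Rev. Mat. Iberoam. 38 (2022), 1709--1722.

\bibitem{HZ} D. Hundertmark and V. Zharnitsky, On sharp Strichartz inequalities in low dimensions, Int. Math. Res. Not. (2006), Art. ID 34080.

\bibitem{Ko} T. Koornwinder, Positivity proofs for linearization and connection coefficients of orthogonal polynomials satisfying an addition formula, J. London Math. Soc. (2) 18 (1978), 101--114.

\bibitem{OT} T. Ozawa and Y. Tsutsumi, Space-time estimates for null gauge forms and nonlinear Schr\"odinger equations, Differential Integral Equations 11 (1998), 201--222.

\bibitem{Si} B. Simon, Best constants in some operator smoothness estimates, J. Funct. Anal. 107 (1992), 66--71.

\bibitem{SW} E. M. Stein and G. Weiss, Introduction to Fourier Analysis on Euclidean Spaces, Princeton University Press, 1971.

\bibitem{Su} S. Suzuki, Optimal constants of smoothing estimates for quantum harmonic oscillators, arXiv:2606.03076.

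\bibitem{Sz} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., American Mathematical Society, 1975.

\bibitem{Tao} T. Tao, A pseudoconformal compactification of the nonlinear Schr\"odinger equation and applications, New York J. Math. 15 (2009), 265--282.

\end{thebibliography}

\end{document}
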